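\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ha}{\mathcal H}
\newcommand{\Leb}{\mathcal L}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\cA}{\mathcal A}
\newcommand{\bG}{\mathbf G}
\newcommand{\var}{\mathbf{var}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\h}{\mathrm h}
\newcommand{\hfb}{\mathrm h^{\mathrm{fb}}}
\newcommand{\mres}{\mathbin{\vrule height 1.6ex depth 0pt width 0.13ex\vrule height 0.13ex depth 0pt width 1.3ex}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
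\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Canonical free boundary Brakke flows]{Canonical multi-phase free boundary Brakke flows: a short existence proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Scapin's theorem that an open partition of the upper halfspace with rectifiable boundary of finite area evolves, for all times, by a canonical free boundary Brakke flow which is integral up to the boundary. We also recover the short-time unit density result under a density ratio bound. The flow is a limit of partitions minimizing Ilmanen's functional. No existence or compactness theorem for flows is used, and no condition is imposed on the trace of the initial grains.
\end{abstract}
\maketitle

\section{Introduction}

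A family of hypersurfaces is a mean curvature flow (MCF) when its normal velocity is its mean curvature. Smooth solutions develop singularities, and the boundaries between three or more phases are typically singular from the start, so one works with weak solutions. Two kinds matter here. Brakke flows \cite{Brakke} follow the surfaces as varifolds, while BV solutions \cite{LS} follow the phases, or \emph{grains}. Kim--Tonegawa \cite{KT} built multi-phase Brakke flows by a time-discrete scheme. Stuvard--Tonegawa \cite{ST} refined the scheme so that the grains move with the mean curvature of the varifolds, and called such flows \emph{canonical}. Other constructions of multi-phase flows are due to Schulze--White \cite{SW} and Laux--Takasao \cite{LT}.

In a domain, the \emph{free boundary} condition asks the surfaces to meet the boundary orthogonally. The smooth problem was treated by Stahl \cite{Stahl}. Free boundary Brakke flows were obtained from the Allen--Cahn equation by Mizuno--Tonegawa \cite{MT} and Kagaya \cite{Kagaya}, and from Ilmanen's elliptic regularization \cite{Ilmanen} by Edelen \cite{Edelen}. Recently Scapin \cite{Scapin} proved the existence of canonical multi-phase free boundary flows in a halfspace. That proof runs a reflection-symmetric version of the scheme of \cite{KT,ST}. It constructs symmetric Lipschitz deformations, reworks the rectifiability and integrality arguments of \cite{KT}, and relies on \cite{KT,ST} for the remaining steps. Our purpose is to give a short and independent proof, which uses only Allard's theorems on varifolds and standard facts on measures and sets of finite perimeter.

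\begin{assumption}\label{ass}
Let $n\ge1$ and $N\ge2$, and put $U:=\R^{n+1}_+=\{x_{n+1}>0\}$ and $H_0:=\partial U$.
\begin{itemize}
\item[(A1)] The set $\Gamma_0\subset U$ is closed in $U$ and countably $n$-rectifiable, and $\Ha^n(\Gamma_0)<\infty$.
\item[(A2)] The set $U\setminus\Gamma_0$ is the disjoint union of open sets $E_{0,1},\dots,E_{0,N}$.
\end{itemize}
\end{assumption}

The results are the following; precise statements are in Section \ref{s:main}.

\begin{theorem}
Every initial datum as in Assumption \ref{ass} generates a global free boundary Brakke flow, integral up to $H_0$ at almost every time, together with open grains which start from the sets $E_{0,i}$ and move with the mean curvature of the flow.
\end{theorem}

\begin{theorem}
If the union of $\Gamma_0$ and its mirror image has density ratios uniformly below $2$ at small scales, then for a short time the flow has unit density and no mass on $H_0$, and the grains form a free boundary BV flow.
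\end{theorem}

\subsection{Strategy of the proof}
We minimize Ilmanen's weighted area among partitions of $U\times\R$ and read the extra variable as time. The minimizers satisfy an exact version of Brakke's inequality, which passes to the limit by weak convergence. Three observations do the rest. They are the three lemmas of Section \ref{s:prelim}.

First, one may push a partition outward across $H_0$ and discard what has left $U$. This gives a one-sided variational inequality, which bounds the full first variation, so Allard's theorems apply across $H_0$. The grains are never reflected, and assumption (A3) of \cite{Scapin} on their traces is not needed.

Second, Brakke's inequality says that the space-time divergence of $(\h,1)\,\|V_t\|\,dt$ has a sign. A blow-up shows that such a field is tangent to the space-time boundary of each grain. This is the BV law.

Third, a sheet of multiplicity one cannot have the same grain on both sides. Otherwise, at some intermediate scale, one grain would fill exactly three quarters of a ball in which the interfaces converge to a hyperplane through the center.

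Much of this has precedents. The functional and its energy identity are Ilmanen's \cite{Ilmanen}. It was used with several phases, in the language of flat chains, in \cite{SW}, and with boundary conditions in \cite{Edelen,TashiroAngle}. A similar treatment of the initial condition and of the limiting space-time measure appears in \cite{ADMS}. Bounds on the first variation of free boundary varifolds are in \cite{GJ,Edelen,DeMasi}, and Edelen already combined them with Allard's compactness theorem. The tangency of $(\h,1)$ goes back to Mugnai--R\"oger \cite{MR}. It gives the BV law in \cite{ST} and in the work of Tashiro, who treated two-phase elliptic regularization without boundary \cite{TashiroBV} and later isolated a general criterion \cite{TashiroNote}; Lemma \ref{l:tangent} is a short form of that argument. For two phases, the third observation also follows from White's parity theorem \cite{White}, and our selection of good points is the one Allard used for integrality \cite{Allard}. Finally, we use Huisken's formula \cite{Huisken} with a reflected kernel as in \cite{Edelen}, and deduce short-time unit density from it as in \cite{ST}.

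\subsection{Concentration of mass on the free boundary}\label{s:mass}
A free boundary flow is allowed to carry mass on $H_0$, and this affects the meaning of ``unit density''. In \cite{Scapin}, the assertion that unit density flows are BV flows is deduced from Theorem 4.2(c4) there, whose hypothesis is that the \emph{reflected} flow has unit density. This includes the absence of mass on $H_0$, and we use the term in the same sense. If density one is assumed only at points of $U$, we show in Remark \ref{r:sharp} that the grains form a BV flow exactly when $H_0$ carries no mass. Whether mass can accumulate on $H_0$ is left open in \cite{Scapin}, and we do not decide it. Nor do we discuss the extensions in the appendices of \cite{Scapin}.

\section{Definitions, notations and main results}

We write $B_r(p)$ for a closed ball, $\omega_m$ for the volume of the unit ball of $\R^m$, and $\sigma$ for the reflection across $H_0$. The symbol $\nabla$ denotes derivatives in $x\in\R^{n+1}$, and $D$ denotes derivatives in all variables. A vector field $X$ is \emph{outward} if $X\cdot e_{n+1}\le0$ on $\{x_{n+1}=0\}$, and \emph{tangential} if equality holds there. Measures converge in duality with $C_c$. We use the following fact \cite[Theorem 4.4.2]{Hutchinson}.
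\begin{itemize}
\item[(M)] If $\lambda_k\to\lambda$ and $\sup_k\int|f_k|^2d\lambda_k<\infty$, then along a subsequence $f_k\lambda_k\to f\lambda$, where $\int\varphi|f|^2d\lambda\le\liminf\int\varphi|f_k|^2d\lambda_k$ for all bounded continuous $\varphi\ge0$.
\end{itemize}

\subsection{Varifolds}
An $m$-varifold $V$ in an open set $O\subset\R^{m+1}$ is a Radon measure on $O\times\bG(m+1,m)$. Planes $S$ are identified with orthogonal projections. The weight of $V$ is $\|V\|$, its density is $\Theta^m(\|V\|,\cdot)$, and its first variation is $\delta V(X)=\int S\cdot DX\,dV$, with total variation $\|\delta V\|$. A rectifiable varifold $\var(M,\theta)$ is \emph{integral} if $\theta$ is integer valued. At almost every point $p$, the blow-ups of its weight converge to $\theta(p)\Ha^m\mres T_pM$, and $T_pM$ is parallel to a given hyperplane at almost every point of that hyperplane. We use three theorems of Allard \cite[5.1, 5.5, 6.4]{Allard}; see also \cite[\S\S17, 40, 42]{Simon}.
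\begin{itemize}
\item[(V1)] If $\|\delta V\|(B_r(p))\le L\|V\|(B_r(p))$ for $0<r<R$, then $e^{Lr}r^{-m}\|V\|(B_r(p))$ is nondecreasing on $(0,R)$. If $\delta V=0$ in $\R^{m+1}$ and $r^{-m}\|V\|(B_r(p))$ is constant, then $q-p\in S$ for $V$-a.e.\ $(q,S)$. A stationary integral varifold has density at least $1$ everywhere on its support.
\item[(V2)] If $\|\delta V\|$ is locally finite and $\Theta^m(\|V\|,\cdot)>0$ $\|V\|$-a.e., then $V$ is rectifiable.
\item[(V3)] A sequence of integral varifolds with $\|V_k\|+\|\delta V_k\|$ locally uniformly bounded has a subsequence converging to an integral varifold.
\end{itemize}

\subsection{Sets of finite perimeter and partitions}
A \emph{partition} of $O$ is an $N$-tuple $\F=(F_1,\dots,F_N)$ of sets of locally finite perimeter in $O$ with $\sum_i\chi_{F_i}=1$ a.e. Reduced boundaries are always taken inside $O$, and we put $\partial\F:=\var(\bigcup_i\partial^*F_i,1)$. By \cite[Theorem 4.17]{AFP}:
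\begin{itemize}
\item[(P)] At $\Ha^m$-a.e.\ point of $O$, either one $F_i$ has Lebesgue density $1$, or the point lies on exactly two reduced boundaries, with opposite normals.
\end{itemize}
Hence $\|D\chi_{F_i}\|\le\|\partial\F\|=\frac12\sum_j\|D\chi_{F_j}\|$. In particular, local bounds on $\|\partial\F\|$ give compactness in $L^1_\loc$, and $\|\partial\F\|$ is lower semicontinuous.

Since $U\cap\partial E_{0,i}\subset\Gamma_0$, the tuple $\E_0:=(E_{0,i})_i$ is a partition of $U$ by \cite[Proposition 3.62]{AFP}, and $\|\partial\E_0\|\le\Ha^n\mres\Gamma_0$. We set
\[
P_0:=\|\partial\E_0\|(U)\le\Ha^n(\Gamma_0).
\]

\subsection{Free boundary Brakke flows}
The next two definitions follow \cite[Section 2]{Scapin}.

\begin{definition}
An $n$-varifold $V$ in $\R^{n+1}$ supported in $\overline U$ has \emph{free boundary} at $H_0$ if there is $\hfb\in L^1_\loc(\|V\|;\R^{n+1})$, tangent to $H_0$ at $\|V\|$-a.e.\ point of $H_0$, such that
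\begin{equation}\label{e:fb}
\delta V(g)=-\int\hfb\cdot g\,d\|V\|\qquad\text{for all tangential }g\in C^1_c(\R^{n+1};\R^{n+1}).
\end{equation}
A family $\{V_t\}_{t\ge0}$ of $n$-varifolds supported in $\overline U$ is a \emph{free boundary Brakke flow} if:
\begin{itemize}
\item[(a)] for a.e.\ $t$, $V_t$ is integral in $\R^{n+1}$ and has free boundary at $H_0$;
\item[(b)] $\|V_t\|$ is locally bounded, locally uniformly in $t$, and $\hfb\in L^2_\loc(\|V_t\|\,dt)$;
\item[(c)] for all $0\le t_1<t_2$ and $0\le\varphi\in C^1_c(\R^{n+1}\times[0,\infty))$ with $\nabla\varphi$ tangential,
\[
\|V_t\|(\varphi(\cdot,t))\Big|_{t=t_1}^{t_2}\le\int_{t_1}^{t_2}\!\!\int\big(\partial_t\varphi+\nabla\varphi\cdot\hfb-\varphi|\hfb|^2\big)\,d\|V_t\|\,dt .
\]
\end{itemize}
It is a \emph{unit density flow in $U\times(t_1,t_2)$} if, for a.e.\ $t\in(t_1,t_2)$, $V_t=\var(M_t,1)$ with $M_t\subset U$. Equivalently, $V_t+\sigma_\sharp V_t$ has unit density for a.e.\ such $t$.
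\end{definition}

\subsection{Free boundary BV flows}
For a family $\E(t)=(E_i(t))_i$ of partitions of $U$, let $\nu_i$ be the outer normal of $E_i(t)$ and let $I_{i,j}(t):=\partial^*E_i(t)\cap\partial^*E_j(t)$.

\begin{definition}
Let $J$ be an interval. The family $\{\E(t)\}_{t\in J}$ is a \emph{generalized free boundary BV flow} with velocities $v_1,\dots,v_N$ if:
\begin{itemize}
\item[(B1)] $\sum_{i\ne j}\Ha^n(I_{i,j}(t))$ is essentially bounded on $J$;
\item[(B2)] $\int_J\int_{\partial^*E_i(t)}v_i^2\,d\Ha^ndt<\infty$ and, for a.e.\ $t_1<t_2$ in $J$ and all $\varphi\in C^1_c(\R^{n+1}\times\R)$ with $\nabla\varphi$ tangential,
\begin{equation}\label{e:BV}
\int_{E_i(t)}\varphi\,dx\,\Big|_{t=t_1}^{t_2}=\int_{t_1}^{t_2}\!\!\int_{E_i(t)}\partial_t\varphi\,dx\,dt+\int_{t_1}^{t_2}\!\!\int_{\partial^*E_i(t)}\varphi\,v_i\,d\Ha^ndt;
\end{equation}
\item[(B3)] $v_i\nu_i=v_j\nu_j$ $\Ha^n$-a.e.\ on $I_{i,j}(t)$, for a.e.\ $t\in J$.
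\end{itemize}
It is a \emph{free boundary BV flow} if in addition:
\begin{itemize}
\item[(B4)] for all tangential $g\in C^1_c(\R^{n+1}\times\R;\R^{n+1})$,
\[
\sum_{i\ne j}\int_J\int_{I_{i,j}(t)}\big(\operatorname{div}g-(\nu_i\otimes\nu_i)\cdot\nabla g+v_i\,\nu_i\cdot g\big)\,d\Ha^ndt=0;
\]
\item[(B5)] for a.e.\ $s<t$ in $J$, and also for $s=0$ and a.e.\ $t$ when $0\in J$,
\[
\sum_{i\ne j}\Big(\Ha^n(I_{i,j}(t))+\int_s^t\!\!\int_{I_{i,j}(\tau)}v_i^2\,d\Ha^nd\tau\Big)\le\sum_{i\ne j}\Ha^n(I_{i,j}(s)).
\]
\end{itemize}
\end{definition}

\subsection{Main results}\label{s:main}
These are Theorems 2.5 and 2.6 of \cite{Scapin}, without assumption (A3).

\begin{theorem}\label{t:main}
Under Assumption \ref{ass} there is a free boundary Brakke flow $\{V_t\}_{t\ge0}$ such that:
\begin{itemize}
\item[(1)] $\|V_0\|=\Ha^n\mres\Gamma_0$;
\item[(2)] $\|V_t\|\to\|V_0\|$ as $t\downarrow0$, provided $\Ha^n\big(U\cap\bigcup_i(\partial E_{0,i}\setminus\partial^*E_{0,i})\big)=0$;
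\item[(3)] $\|V_t\|(\R^{n+1})+\int_0^t\int|\hfb|^2\,d\|V_s\|\,ds\le\Ha^n(\Gamma_0)$ for every $t>0$.
\end{itemize}
There are also open sets $E_1(t),\dots,E_N(t)\subset U$, for $t\ge0$, such that:
\begin{itemize}
\item[(i)] $E_i(0)=E_{0,i}$;
\item[(ii)] for every $t$ the sets $E_i(t)$ are pairwise disjoint and form a partition $\E(t)$ of $U$;
\item[(iii)] $\{\E(t)\}_{t\ge0}$ is a generalized free boundary BV flow with $v_i=\hfb\cdot\nu_i$;
\item[(iv)] if $\{V_t\}$ is a unit density flow in $U\times(t_1,t_2)$, then $\{\E(t)\}$ is a free boundary BV flow on $(t_1,t_2)$, and on $[0,t_2)$ when $t_1=0$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{t:short}
Suppose moreover that, for some $r_0,\delta_0>0$,
\begin{equation}\label{e:ratio}
\Ha^n(\Gamma_0\cap B_r(y))+\Ha^n(\Gamma_0\cap B_r(\sigma(y)))\le(2-\delta_0)\,\omega_nr^n\quad\text{for all }y\text{ and }0<r<r_0 .
\end{equation}
Then there is $T_0=T_0(n,r_0,\delta_0,\Ha^n(\Gamma_0))>0$ such that, for a.e.\ $t<T_0$, the varifold $V_t$ has unit density and $\|V_t\|(H_0)=0$. The grains form a free boundary BV flow on $[0,T_0)$.
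\end{theorem}

\section{Preliminaries}\label{s:prelim}

\subsection{One-sided variations}

\begin{lemma}\label{l:onesided}
Let $V$ be a varifold in an open subset $O$ of $\R^{n+1}$ or $\R^{n+2}$. Let $\h\in L^1_\loc(V)$ satisfy $\delta V(X)+\int\h\cdot X\,dV\ge0$ for all outward $X\in C^1_c(O)$. If $\psi\in C^1_c(O;[0,1])$ equals $1$ on an open set $O'$, then
\[
\|\delta V\|(O')\le\int\big(|D\psi|+2\psi|\h|\big)\,dV .
\]
\end{lemma}

\begin{proof}
Let $X\in C^1_c(O')$ with $|X|\le1$. The field $X-\psi e_{n+1}$ is outward and has length at most $2\psi$. Thus $\delta V(X)\ge\delta V(\psi e_{n+1})-2\int\psi|\h|\,dV$, and $|\delta V(\psi e_{n+1})|\le\int|D\psi|\,dV$. The same holds for $-X$.
\end{proof}

\subsection{Fields whose divergence has a sign}

\begin{lemma}\label{l:tangent}
Let $\mu$ be a Radon measure on an open set $O\subset\R^{m+1}$. Let $Z\in L^1_\loc(\mu;\R^{m+1})$ satisfy $\int Z\cdot D\varphi\,d\mu\ge0$ for all $0\le\varphi\in C^1_c(O)$. If $A$ has locally finite perimeter in $O$ and $D\chi_A=f\mu$, then $Z\cdot f=0$ $\mu$-a.e.
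\end{lemma}

\begin{proof}
It suffices to consider a $\mu$-Lebesgue point $p$ of $f$ and $Z$ with $f(p)\ne0$. Put $\nu:=f(p)/|f(p)|$, and write $\lambda_r:=r^{-m}\lambda(p+r\,\cdot)$ for the blow-ups of a measure $\lambda$. Since $D\chi_A(B_r(p))/\|D\chi_A\|(B_r(p))\to\nu$, we have $p\in\partial^*A$. De Giorgi's theorem \cite[Theorem 3.59]{AFP} then gives $(|f|\mu)_r\to\Ha^m\mres\nu^\perp$. Because $p$ is a Lebesgue point, it follows that $\mu(B_r(p))=O(r^m)$ and $(Z\mu)_r\to|f(p)|^{-1}Z(p)\,\Ha^m\mres\nu^\perp$. Testing the hypothesis with $\varphi((\cdot-p)/r)$, we obtain
\[
\int_{\nu^\perp}Z(p)\cdot D\varphi\,d\Ha^m\ge0\qquad\text{for all }0\le\varphi\in C^1_c(\R^{m+1}).
\]
Take $\varphi(q)=(1\pm q\cdot\nu)\psi(q)$, with $\psi\ge0$ radial, nonzero and supported in $B_1(0)$. As $D\psi$ is odd, the integral equals $\pm Z(p)\cdot\nu\int_{\nu^\perp}\psi\,d\Ha^m$. Hence $Z(p)\cdot\nu=0$.
\end{proof}

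\subsection{Sheets of multiplicity one}

\begin{lemma}\label{l:sheet}
Let $\F^k\to\F$ in $L^1_\loc$ be partitions of an open set $O\subset\R^{m+1}$, and put $W_k:=\partial\F^k$. Suppose that $\|W_k\|\to\lambda$ and that $\|\delta W_k\|$ is locally uniformly bounded. Then, at $\lambda$-a.e.\ point $p$ with $\Theta^m(\lambda,p)=1$, no $F_i$ has Lebesgue density $1$.
\end{lemma}

\begin{proof}
The claim is local, so assume that $O$ is a ball and $\sup_k\|\delta W_k\|(O)<\infty$. For $L\in\mathbb N$, let $G_{k,L}$ be the set of points $q$ at which $\|W_k\|$ has density $1$, two of the sets $F^k_i$ have density $\frac12$, and
\[
\|\delta W_k\|(B_r(q))\le L\,\|W_k\|(B_r(q))\qquad\text{whenever }B_r(q)\subset O .
\]
By (P) and Besicovitch's covering theorem, $\|W_k\|(O\setminus G_{k,L})\le c/L$ with $c$ independent of $k$ and $L$. So the open sets $O\setminus\overline{\bigcup_{k\ge j}G_{k,L}}$, which increase with $j$, have $\lambda$-measure at most $c/L$. Therefore, for $\lambda$-a.e.\ $p$ there are an $L$ and, along a subsequence, points $q_k\in G_{k,L}$ with $q_k\to p$. Fix such a $p$ with $\Theta^m(\lambda,p)=1$, and suppose that some $F_i$ has density $1$ at $p$.

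The function
\[
a_k(r):=\max_j\frac{\Leb^{m+1}(F^k_j\cap B_r(q_k))}{\omega_{m+1}r^{m+1}}
\]
is continuous and tends to $\frac12$ as $r\to0$. For each small fixed $r$, it exceeds $\frac34$ when $k$ is large. Hence there are radii $r_k\to0$ with $a_k(r_k)=\frac34$. For $R>0$, small $\rho>0$ and large $k$, (V1) gives
\[
1\le e^{LRr_k}\frac{\|W_k\|(B_{Rr_k}(q_k))}{\omega_m(Rr_k)^m}\le e^{L\rho}\frac{\|W_k\|(B_\rho(q_k))}{\omega_m\rho^m}.
\]
The upper limit of the right-hand side as $k\to\infty$ is at most $e^{L\rho}\lambda(B_\rho(p))/(\omega_m\rho^m)$, which tends to $1$ as $\rho\to0$. So, after rescaling by $q\mapsto(q-q_k)/r_k$, the mass of $W_k$ in $B_R(0)$ tends to $\omega_mR^m$, and its first variation there is $O(Lr_k)$. By (V3), a subsequence of the rescaled varifolds converges to a stationary integral varifold $C$ with $\|C\|(B_R(0))=\omega_mR^m$ for all $R$. We may assume that the rescaled partitions converge to a partition $\F'$ of $\R^{m+1}$. Then $\|\partial\F'\|\le\|C\|$, and the largest grain of $\F'$ in $B_1(0)$ fills exactly $\frac34$ of that ball.

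At any $y\in\spt\|C\|$, the density ratio of $C$ is nondecreasing, is at least $1$, and tends to $1$ at infinity. It is thus constant, and (V1) gives $q-y\in S$ for $C$-a.e.\ $(q,S)$. Applying this to a countable dense set of points $y$, we find that $\spt\|C\|$ lies in one hyperplane $q+S$, which contains $0$. Thus $\F'$ is constant on each side of this hyperplane, and its largest grain fills either half or all of $B_1(0)$. This is a contradiction.
\end{proof}

\section{Existence of a limit flow}

\subsection{The construction of the approximate flow}
Write points of $\R^{n+2}$ as $(x,z)$, and let $e_z$ be the last basis vector. For $\eps\in(0,1)$, consider
\[
\cA_\eps(\F):=\frac1\eps\int_{\{z\ge0\}}e^{-z/\eps}\,d\|\partial\F\|
\]
among partitions $\F$ of $U\times\R$ which agree with $\E_0\times\R$ on $\{z<0\}$. The cylinder $\E_0\times\R$ has $\cA_\eps=P_0$. Integrating over the open set $\{z>-1\}$ instead only adds a constant, so $\cA_\eps$ is lower semicontinuous. The direct method gives a minimizer $\F^\eps$ with $\cA_\eps(\F^\eps)\le P_0$.

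Let $W^\eps$ be the restriction of $\partial\F^\eps$ to $\{z\ge0\}$, regarded as a varifold in $\R^{n+2}$. Define
\[
\h_\eps:=-\eps^{-1}S^\perp e_z,\quad\text{so that}\quad S\h_\eps=0,\quad Se_z=e_z+\eps\h_\eps,\quad \h_\eps\cdot e_z=-\eps|\h_\eps|^2 .
\]
Time is the variable $t=\eps z$. Let $\cV^\eps$ be the image of the measure $\eps W^\eps$ under $(x,z,S)\mapsto(x,\eps z,S)$. Vectors of $\R^{n+1}$ are regarded as vectors of $\R^{n+2}$ orthogonal to $e_z$.

\begin{proposition}\label{p:approx}
For all outward $X\in C^1_c(\{z>0\};\R^{n+2})$,
\begin{equation}\label{e:EL}
\delta W^\eps(X)+\int\h_\eps\cdot X\,dW^\eps\ge0 .
\end{equation}
For all $\varphi\in C^1_c(\R^{n+1}\times(0,\infty))$,
\begin{equation}\label{e:exact}
\int\big(\partial_t\varphi\,|Se_z|^2+\nabla\varphi\cdot\h_\eps-\varphi|\h_\eps|^2\big)\,d\cV^\eps=0 .
\end{equation}
For all $0\le a<b$,
\begin{equation}\label{e:bounds}
\int|\h_\eps|^2\,d\cV^\eps\le P_0,\qquad\cV^\eps(\{a\le t\le b\})\le(b-a+\eps^2)P_0 .
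\end{equation}
\end{proposition}

\begin{proof}
Let $Y\in C^1_c(\{z>0\};\R^{n+2})$ be outward. For small $s>0$, the diffeomorphism $\Phi_s:=\mathrm{id}+sY$ is the identity on $\{z\le0\}$. It maps $\{x_{n+1}\le0\}$ into itself, because $Y\cdot e_{n+1}\le\|DY\|_\infty|x_{n+1}|$. Hence $\Phi_s(U\times\R)\supset U\times\R$, and the sets $\Phi_s(F^\eps_i)\cap(U\times\R)$ form a competitor. Up to a null set, its interfaces lie in the image of those of $\F^\eps$. Minimality and the area formula give
\begin{equation}\label{e:weighted}
\int e^{-z/\eps}\big(S\cdot DY-\eps^{-1}Y\cdot e_z\big)\,dW^\eps\ge0,
\end{equation}
with equality if $Y$ is tangential. The choice $Y=e^{z/\eps}X$ yields \eqref{e:EL}. The equality case of \eqref{e:EL} with $X=\varphi(x,\eps z)e_z$ is \eqref{e:exact}.

Now let $\zeta\in C^1_c([0,\infty))$ and $\eta(z):=e^{z/\eps}\zeta(\eps z)-\zeta(0)$. Then $\eta'$ is bounded and $|\eta|\le c\min\{z,1\}$. Apply \eqref{e:weighted} to the tangential fields $\psi_k\eta\,e_z$, where the cut-off functions $\psi_k\in C^1_c(\{z>0\})$ exhaust $\{z>0\}$ and $\min\{z,1\}|D\psi_k|$ is uniformly bounded. Dominated convergence gives
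\[
\int e^{-z/\eps}\big(\eta'|Se_z|^2-\eps^{-1}\eta\big)\,dW^\eps=0 .
\]
Here we may include $\{z=0\}$ in the integral, since $\eta(0)=0$ and $Se_z=0$ $W^\eps$-a.e.\ there. Substituting the expression for $\eta$, we get
\[
\int\big(\zeta(t)|\h_\eps|^2-\zeta'(t)|Se_z|^2\big)\,d\cV^\eps=\zeta(0)\,\cA_\eps(\F^\eps).
\]
If $\zeta$ is nonincreasing, both terms on the left are nonnegative. Letting $\zeta\uparrow1$ proves the first bound in \eqref{e:bounds}. For the second, take $-\zeta'\ge\chi_{[a,b]}$ with $\zeta(0)$ close to $b-a$, and use $1=|Se_z|^2+\eps^2|\h_\eps|^2$.
\end{proof}

\subsection{The limit varifolds}
By \eqref{e:bounds} and (M), along a sequence $\eps\to0$ we have $\cV^\eps\to\cV$ and $\h_\eps\cV^\eps\to\h\,\cV$, with $\int|\h|^2d\cV\le P_0$. The identity $S\h_\eps=0$ passes to the limit, so
\begin{equation}\label{e:perp}
S\h=0\qquad\cV\text{-a.e.}
\end{equation}
Since $\int|S^\perp e_z|^2d\cV^\eps\le\eps^2P_0$, the measure $\cV$ is concentrated on planes $S'\times\R$, which we identify with $S'\in\bG(n+1,n)$. By \eqref{e:perp}, $\h$ takes values in $\R^{n+1}$. The time marginal of $\cV$ is at most $P_0\Leb^1$. Hence $\cV=V_t\,dt$, where the $V_t$ are $n$-varifolds supported in $\overline U$, of mass at most $P_0$. We write $\mu_t:=\|V_t\|$ and $\mu:=\mu_t\,dt$ on $\{t>0\}$.

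\begin{proposition}\label{p:limit}
For a.e.\ $t$ and all outward $g\in C^1_c(\R^{n+1};\R^{n+1})$,
\begin{equation}\label{e:ELlimit}
\delta V_t(g)+\int\h\cdot g\,dV_t\ge0 .
\end{equation}
After changing $V_t$ on a null set of times, $\mu_t$ is right-continuous on $[0,\infty)$, has mass at most $P_0$, and satisfies
\begin{equation}\label{e:brakke}
\mu_t(\varphi(\cdot,t))\Big|_{t=t_1}^{t_2}\le\int_{t_1}^{t_2}\!\!\int\big(\partial_t\varphi+\nabla\varphi\cdot\h-\varphi|\h|^2\big)\,dV_t\,dt
\end{equation}
for all $0\le t_1<t_2$ and all $0\le\varphi\in C^1(\R^{n+1}\times[t_1,t_2])$ with $\varphi$ and $D\varphi$ bounded.
\end{proposition}

\begin{proof}
Take $X=\zeta(\eps z)g(x)$ in \eqref{e:EL}, with $0\le\zeta\in C^1_c(0,\infty)$, and multiply by $\eps$. The term containing $\zeta'$ is $O(\eps)$, so in the limit $\int\zeta(t)(S\cdot\nabla g+\h\cdot g)\,d\cV\ge0$. A countable dense family of outward fields $g$ now gives \eqref{e:ELlimit}.

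Passing to the limit in \eqref{e:exact} with (M), we find
\begin{equation}\label{e:distr}
\int\big(\partial_t\varphi+\nabla\varphi\cdot\h-\varphi|\h|^2\big)\,d\cV\ge0\qquad\text{for }0\le\varphi\in C^1_c(\R^{n+1}\times(0,\infty)).
\end{equation}
So, for $0\le\varphi\in C^1_c(\R^{n+1})$, the function $t\mapsto\mu_t(\varphi)$ agrees a.e.\ with the sum of a monotone function and an absolutely continuous one. Together with the mass bound, this shows that $\lim_{\delta\downarrow0}\delta^{-1}\int_t^{t+\delta}\mu_s\,ds$ exists for every $t\ge0$, is right-continuous, and equals $\mu_t$ for a.e.\ $t$. At the remaining times, let $V_t$ be any varifold with this weight.

Apply \eqref{e:distr} to $\varphi\,\eta_\delta(t)$, where $\eta_\delta$ is piecewise linear, rises from $0$ to $1$ on $[t_1,t_1+\delta]$, and returns to $0$ on $[t_2,t_2+\delta]$. This is allowed by smoothing. As $\delta\to0$ we obtain \eqref{e:brakke} for compactly supported $\varphi$. The general case follows by cutting off in $x$, since the masses are bounded and $\h\in L^2(\cV)$.
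\end{proof}

\subsection{The limit grains}
Put $\chi^\eps_i(x,t):=\chi_{F^\eps_i}(x,t/\eps)$ on $U\times\R$.

\begin{proposition}\label{p:grains}
Along a subsequence, $\chi^\eps_i\to\chi_i$ in $L^1_\loc(U\times\R)$, with $\chi_i\in BV_\loc$ and $D\chi_i\ll\mu$ on $U\times(0,\infty)$. The slices $\chi_i(\cdot,t)$ define partitions $\E(t)$ of $U$, continuous in $L^1_\loc$ for $t\ge0$, with $\E(0)=\E_0$. Moreover,
\begin{equation}\label{e:dominate}
\|\partial\E(t)\|\le\mu_t\quad\text{for all }t\ge0,\qquad\mu_0=\|\partial\E_0\| .
\end{equation}
\end{proposition}

\begin{proof}
The normal $\nu$ of $F^\eps_i$ satisfies $|\nu\cdot e_z|=\eps|\h_\eps|$ on $\{z\ge0\}$, and $\chi^\eps_i=\chi_{E_{0,i}}$ for $t<0$. The Gauss--Green formula and \eqref{e:bounds} give
\[
\Big|\int\chi^\eps_i\,\partial_t\varphi\,dx\,dt\Big|\le\int|\varphi||\h_\eps|\,d\cV^\eps\le P_0^{1/2}\|\varphi\|_{L^2(\cV^\eps)}\qquad\text{for }\varphi\in C^1_c(U\times\R).
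\]
Likewise, on $\{t\ge0\}$ the measure $\frac12\sum_i\|\nabla\chi^\eps_i\|$ is at most the $(x,t)$-marginal of $\cV^\eps$. So the $\chi^\eps_i$ are bounded in $BV_\loc$, and a subsequence converges. In the limit,
\[
\partial_t\chi_i=w_i\mu\ \text{ on }U\times\R\ \text{ with }\int w_i^2\,d\mu\le P_0,\qquad\tfrac12\sum_i\|\nabla\chi_i\|\le\mu\ \text{ on }U\times(0,\infty).
\]
By the Cauchy--Schwarz inequality, $\chi_i$ has a representative with $\|\chi_i(\cdot,t)-\chi_i(\cdot,s)\|_{L^1(U)}\le P_0|t-s|^{1/2}$ for all $s,t\in\R$. It equals $\chi_{E_{0,i}}$ for $t\le0$.

Slicing the bound on $\nabla\chi_i$ gives $\|\partial\E(t)\|\le\mu_t$ for a.e.\ $t$. Lower semicontinuity and the right-continuity of $\mu_t$ extend this to every $t\ge0$. At $t=0$ the left-hand side has mass $P_0$ and the right-hand side has mass at most $P_0$, so they coincide.
\end{proof}

\section{Integrality of the limit flow}

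For $t>0$, let $W^\eps_t$ and $\F^\eps_t$ be the translates of $W^\eps$ and $\F^\eps$ by $-(t/\eps)e_z$, restricted to the slab $\Sigma:=\R^{n+1}\times(0,1)$.

\begin{lemma}\label{l:slab}
For a.e.\ $t>0$ there is a subsequence, depending on $t$, along which $\|W^\eps_t\|\to\mu_t\times\Leb^1$ in $\Sigma$, $\F^\eps_t\to\E(t)\times(0,1)$ in $L^1_\loc(U\times(0,1))$, and $\|\delta W^\eps_t\|$ is locally uniformly bounded in $\Sigma$.
\end{lemma}

\begin{proof}
From \eqref{e:bounds} and Fubini's theorem,
\begin{equation}\label{e:slab}
\|W^\eps_t\|(\Sigma)\le2P_0,\qquad\int|S^\perp e_z|^2\,dW^\eps_t\le\eps P_0,\qquad\int_0^\infty\!\!\int|\h_\eps|^2\,dW^\eps_t\,dt\le P_0 .
\end{equation}
Fix $\varphi\in C^1_c(\R^{n+1})$, and let $f^\eps$ be the time marginal of $\varphi|Se_z|^2\cV^\eps$ on $(0,\infty)$. By \eqref{e:exact}, its derivative is the time marginal of $(\nabla\varphi\cdot\h_\eps-\varphi|\h_\eps|^2)\cV^\eps$. By \eqref{e:bounds}, the $f^\eps$ are therefore functions, bounded in $BV(0,T)$ for each $T$. They converge weakly to $t\mapsto\mu_t(\varphi)$, hence also in $L^1(0,T)$. For $\zeta\in C_c(0,1)$, continuity of translations in $L^1$ gives
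\[
\int\varphi(x)\zeta(z)|Se_z|^2\,dW^\eps_t=\int_0^1\zeta(z)f^\eps(t+\eps z)\,dz\longrightarrow\mu_t(\varphi)\int_0^1\zeta\,dz\quad\text{in }L^1_\loc(dt).
\]
By \eqref{e:slab}, the factor $|Se_z|^2$ can be dropped. In the same way, the characteristic functions $\chi^\eps_i(x,t+\eps z)$ of the grains of $\F^\eps_t$ converge to $\chi_i(x,t)$ in $L^1_\loc(dx\,dz\,dt)$. A diagonal argument over countably many $\varphi$ and $\zeta$ yields one subsequence along which both asserted convergences hold for a.e.\ $t$.

By \eqref{e:slab} and Fatou's lemma, for a.e.\ $t$ the integrals $\int|\h_\eps|^2dW^\eps_t$ are bounded along a further subsequence. Now \eqref{e:EL} and Lemma \ref{l:onesided} bound $\|\delta W^\eps_t\|$.
\end{proof}

\begin{proposition}\label{p:integral}
For a.e.\ $t>0$, the varifold $V_t$ is integral in $\R^{n+1}$ and has free boundary at $H_0$, with $\hfb=\chi_U\h$. For a.e.\ $t$ such that $\Theta^n(\mu_t,\cdot)=1$ $\mu_t$-a.e.\ in $U$, the restriction of $V_t$ to $U$ is $\partial\E(t)$.
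\end{proposition}

\begin{proof}
Fix $t$ for which Lemma \ref{l:slab} and \eqref{e:ELlimit} hold, with $\h\in L^2(V_t)$ satisfying \eqref{e:perp}. By (V3), $\mu_t\times\Leb^1$ is the weight of an integral varifold in the whole slab $\Sigma$. At almost every $(x,z)$, its blow-ups converge to a plane with a positive integer multiplicity $\theta$. These blow-ups are the products of those of $\mu_t$ with $\Leb^1$. So the plane contains $e_z$, and $\Theta^n(\mu_t,x)=\theta$. By \eqref{e:ELlimit} and Lemma \ref{l:onesided}, $\|\delta V_t\|$ is locally finite in $\R^{n+1}$. Thus $V_t$ is rectifiable by (V2), and hence integral.

In particular, $\h$ can be regarded as a function of $(x,t)$, normal to $V_t$. At $\mu_t$-a.e.\ point of $H_0$ the tangent plane is $H_0$, so $\h$ is parallel to $e_{n+1}$ there. Consequently
\begin{equation}\label{e:hfb}
\h\cdot g=\chi_U\h\cdot g\quad\mu_t\text{-a.e., for every tangential }g.
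\end{equation}
Applying \eqref{e:ELlimit} to $\pm g$ gives \eqref{e:fb} with $\hfb=\chi_U\h$.

Finally, suppose that $\mu_t$ has density $1$ a.e.\ in $U$. Apply Lemma \ref{l:sheet} to the partitions $\F^\eps_t$ of $U\times(0,1)$. It shows that no $E_i(t)$ has Lebesgue density $1$ at $\mu_t$-a.e.\ $x\in U$. By (P), $\mu_t\mres U$ is concentrated on $\bigcup_i\partial^*E_i(t)$, so $\mu_t\mres U\le\|\partial\E(t)\|$. The reverse inequality is \eqref{e:dominate}.
\end{proof}

\section{Properties of the grains}

\subsection{A density bound and open representatives}
Let $k_\tau(r):=(4\pi\tau)^{-n/2}e^{-r^2/4\tau}$ and $\rho_{y,s}(x,t):=k_{s-t}(|x-y|)$. For $0\le t<s$, define
\begin{equation}\label{e:Psi}
\begin{split}
\Psi(y,s;t)&:=\int(\rho_{y,s}+\rho_{\sigma(y),s})(x,t)\,d\mu_t(x)\\
&\phantom{:}=\int_0^\infty|k_{s-t}'(r)|\,\big(\mu_t(B_r(y))+\mu_t(B_r(\sigma(y)))\big)\,dr .
\end{split}
\end{equation}
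Note that $|k_\tau'(r)|\,\omega_nr^n\,dr$ is a probability measure, which concentrates at $r=0$ as $\tau\to0$.

\begin{lemma}\label{l:density}
For a.e.\ $t>0$, for $\mu_t$-a.e.\ $y$ and for all $t'\in[0,t)$,
\begin{equation}\label{e:density}
1\le(1+\chi_{H_0}(y))\,\Theta^n(\mu_t,y)\le\Psi(y,t;t').
\end{equation}
Moreover, $\Leb^{n+1}(\spt\mu_t)=0$ for every $t>0$.
\end{lemma}

\begin{proof}
The function $\varphi:=\rho_{y,s}+\rho_{\sigma(y),s}$ has tangential gradient. After a cut-off, \eqref{e:ELlimit} gives $\int(S\cdot\nabla^2\varphi+\nabla\varphi\cdot\h)\,dV_t=0$. Adding this and using \eqref{e:perp}, we see that the spatial integral in \eqref{e:brakke} equals
\[
\int\big(\partial_t\varphi+S\cdot\nabla^2\varphi+2S^\perp\nabla\varphi\cdot\h-\varphi|\h|^2\big)\,dV_t\le\int\Big(\partial_t\varphi+S\cdot\nabla^2\varphi+\frac{|S^\perp\nabla\varphi|^2}{\varphi}\Big)\,dV_t .
\]
The last integrand is subadditive in $\varphi$, and by direct computation it vanishes for each of the two kernels. Hence $\Psi(y,s;t)$ is nonincreasing in $t$. If the density of $\mu_t$ exists at $y$, then \eqref{e:Psi} gives
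\[
(1+\chi_{H_0}(y))\,\Theta^n(\mu_t,y)\le\liminf_{s\downarrow t}\Psi(y,s;t)\le\lim_{s\downarrow t}\Psi(y,s;t')=\Psi(y,t;t').
\]
Together with Proposition \ref{p:integral}, this proves \eqref{e:density}.

Now let $t>t'\ge0$ be arbitrary. By right-continuity, every $y\in\spt\mu_t$ is a limit of points $y_k$ at which \eqref{e:density} holds at times $t_k\downarrow t$. So $\Psi(\cdot,t;t')\ge1$ on $\spt\mu_t$. Integrating in $y$,
\[
\Leb^{n+1}(\spt\mu_t)\le\int_{\R^{n+1}}\Psi(y,t;t')\,dy\le2P_0\sqrt{4\pi(t-t')}.
\]
Let $t'\uparrow t$.
\end{proof}

By \eqref{e:dominate}, $\chi_i(\cdot,t)$ is a.e.\ constant on each component of $U\setminus\spt\mu_t$. For $t>0$, let $E_i(t)$ be the union of the components on which it equals $1$, and let $E_i(0):=E_{0,i}$. These sets are open and pairwise disjoint. By Lemma \ref{l:density}, they represent the partition $\E(t)$ for every $t$.

\subsection{The BV law}

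\begin{proposition}\label{p:BV}
Identity \eqref{e:BV} holds with $v_i=\hfb\cdot\nu_i$, for all $0\le t_1<t_2$ and all $\varphi\in C^1_c(\R^{n+1}\times\R)$.
\end{proposition}

\begin{proof}
By \eqref{e:distr} and Proposition \ref{p:grains}, Lemma \ref{l:tangent} applies in $U\times(0,\infty)$ with $Z=(\h,1)$ and $A=\{\chi_i=1\}$. It gives $\partial_t\chi_i=-\h\cdot\nabla\chi_i$. Since $\nabla\chi_i=-\nu_i\,\Ha^n\mres\partial^*E_i(t)\,dt$ and $\h=\hfb$ in $U$, we obtain
\[
\int_0^\infty\Big(\int_{E_i(t)}\partial_t\varphi\,dx+\int_{\partial^*E_i(t)}\varphi\,v_i\,d\Ha^n\Big)\,dt=0\qquad\text{for }\varphi\in C^1_c(U\times(0,\infty)).
\]
No spatial derivative of $\varphi$ appears. A cut-off in $x_{n+1}$ and dominated convergence thus extend the identity to $\varphi\in C^1_c(\R^{n+1}\times(0,\infty))$. Multiplying $\varphi$ by the functions $\eta_\delta$ from the proof of Proposition \ref{p:limit}, and using the continuity of $\E(t)$, gives \eqref{e:BV}.
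\end{proof}

\section{Conclusions}

\begin{proof}[Proof of Theorem \ref{t:main}]
Keep $V_t$ for $t>0$ and set $V_0:=\var(\Gamma_0,1)$. The symbol $\mu_0$ still denotes $\|\partial\E_0\|$. Since $\mu_0\le\|V_0\|$, inequality \eqref{e:brakke} remains true with $\|V_0\|$ in place of $\mu_0$. By \eqref{e:hfb} and $|\hfb|\le|\h|$, it also remains true with $\hfb$ in place of $\h$ when $\nabla\varphi$ is tangential. With Proposition \ref{p:integral}, this shows that $\{V_t\}$ is a free boundary Brakke flow satisfying (1).

The set $\Gamma_0$ has empty interior, so $\Gamma_0\subset\bigcup_i\partial E_{0,i}$. Under the hypothesis of (2) we therefore have $\mu_0=\|V_0\|$, and (2) follows from right-continuity. Taking $\varphi\equiv1$ in \eqref{e:brakke} gives
\begin{equation}\label{e:energy}
\mu_t(\R^{n+1})+\int_s^t\!\!\int|\hfb|^2\,d\mu_\tau\,d\tau\le\mu_s(\R^{n+1})\qquad\text{for }0\le s<t,
\end{equation}
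and the case $s=0$ implies (3).

Assertions (i) and (ii) were proved after Lemma \ref{l:density}. As for (iii), condition (B1) and the $L^2$ bound in (B2) follow from \eqref{e:dominate} and \eqref{e:energy}. The identity in (B2) is Proposition \ref{p:BV}, and (B3) holds because $\nu_i=-\nu_j$ on $I_{i,j}(t)$.

Under the hypothesis of (iv), Proposition \ref{p:integral} gives $V_t=\partial\E(t)$ for a.e.\ $t\in(t_1,t_2)$. At such times $\sum_{i\ne j}\Ha^n\mres I_{i,j}(t)=2\mu_t$ by (P), and $v_i\nu_i=\hfb$ on $I_{i,j}(t)$ by \eqref{e:perp}. So (B4) is twice the time integral of \eqref{e:fb}, and (B5) is twice \eqref{e:energy}. When $t_1=0$, the initial time $s=0$ is allowed because $\mu_0=\|\partial\E_0\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:short}]
Split the last integral in \eqref{e:Psi} at $r_0$. By \eqref{e:ratio} and $\mu_0\le\Ha^n\mres\Gamma_0$,
\[
\Psi(y,t;0)\le2-\delta_0+2\,\Ha^n(\Gamma_0)\,k_t(r_0)\qquad\text{for all }y\text{ and }t>0 .
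\]
Choose $T_0$ so that the last term is less than $\delta_0$ for $t<T_0$. By \eqref{e:density}, for a.e.\ $t<T_0$ and $\mu_t$-a.e.\ $y$, the positive integer $(1+\chi_{H_0}(y))\,\Theta^n(\mu_t,y)$ is less than $2$. Hence $y\notin H_0$ and $\Theta^n(\mu_t,y)=1$. Theorem \ref{t:main}(iv) completes the proof.
\end{proof}

\begin{remark}\label{r:sharp}
Suppose only that $\mu_t$ has density $1$ a.e.\ in $U$, for a.e.\ $t\in(t_1,t_2)$. Then the grains form a free boundary BV flow on $(t_1,t_2)$ if and only if $\mu_t(H_0)=0$ for a.e.\ such $t$. One direction is Theorem \ref{t:main}(iv). Conversely, (B2) determines the velocities, so $v_i=\hfb\cdot\nu_i$. By Proposition \ref{p:integral}, $V_t$ equals $\partial\E(t)$ in $U$, and $\hfb=0$ on $H_0$. Subtracting half of (B4) from the time integral of \eqref{e:fb} leaves
\[
\int_{t_1}^{t_2}\!\!\int_{H_0}\operatorname{div}_{H_0}g\,d\mu_t\,dt=0\qquad\text{for all tangential }g .
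\]
Thus $\mu_t\mres H_0$ is a constant multiple of $\Ha^n\mres H_0$ for a.e.\ $t$. Its mass is finite, so it vanishes.
\end{remark}

\end{document}
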